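\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\lhom}{\preceq_{\mathrm{hom}}}
\newcommand{\lvir}{\preceq_{\mathrm{vir}}}
\newcommand{\las}{\preceq_{\mathrm{as}}}

\begin{document}

\title[Degenerations and rank inequalities]{Degenerations and rank inequalities for representations of quivers of wild type}
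\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Dynkin quiver, inclusions between orbit closures are governed by inequalities between dimensions of Hom spaces. A question going back to Riedtmann asks whether, over any algebra, these inequalities imply a degeneration once a common direct summand is added. We show that the answer is negative for every wild quiver, in every characteristic. In characteristic zero it remains negative even if one takes large multiples and allows errors of sublinear dimension. The reason is a rank inequality for tuples of matrices which holds in characteristic zero and fails in every positive characteristic. This inequality also yields a Sylvester rank function on a free $\mathbb{C}$-algebra which is not a limit of ranks of finite dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field, $\cQ$ a connected quiver without oriented cycles and $\mathbf d$ a dimension vector. The orbits of the base change group $G_{\mathbf d}$ in the space $E_{\mathbf d}$ of representations are the isomorphism classes. Write $N\preceq M$ if $N$ lies in the closure of the orbit of $M$. By semicontinuity, this implies
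\begin{equation}\label{homineq}
\dim\Hom(X,M)\le\dim\Hom(X,N)\quad\text{for all }X,
\end{equation}
a relation which we denote by $N\lhom M$. Bongartz proved the converse for Dynkin and extended Dynkin quivers \cite{Bo1,Bo2}, and Zwara proved it for representation-finite algebras \cite{Z1}. In Dynkin type, the inclusions of orbit closures are therefore given by linear algebra and do not depend on the field. Both facts underlie the work of Caldero and Schiffler on rational smoothness \cite{CS}, which moves between $\mathbb C$ and finite fields.

For arbitrary algebras the converse fails, by an example of Carlson \cite{Ri}; see also \cite{DKMV}. But in Carlson's example one has $N\oplus Z\preceq M\oplus Z$ for some $Z$. This is called a virtual degeneration. Riedtmann showed that \eqref{homineq} implies a virtual degeneration for representation-finite algebras \cite{Ri}. Whether it always does has, to our knowledge, remained open; see \cite{Sm} and \cite{DKMV}. In this paper we answer the question, and we show that its natural asymptotic weakening has a negative answer too. We prove the following.
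\begin{enumerate}
\item The inequalities \eqref{homineq} imply a virtual degeneration for all representations of $\cQ$ if and only if $\cQ$ is Dynkin or extended Dynkin (corollary \ref{final}).
\item In characteristic zero, every wild quiver has representations $N\lhom M$ with the following property. For some $\varepsilon>0$, there is no degeneration $N^m\oplus Y'\oplus Z\preceq M^m\oplus Y\oplus Z$ with $m\ge1$ and $\dim Y\le\varepsilon m$ (theorem \ref{main}).
\item The ordering $\lhom$ violates the Lefschetz principle. There are representations over $\mathbb Q$ which satisfy \eqref{homineq} in characteristic zero, but not modulo any large prime (theorem \ref{lefschetz}).
\end{enumerate}
We also give the numerical criterion which does characterize the asymptotic degenerations in (2), for every algebra (proposition \ref{criterion}).

Statements (2) and (3) come from theorem \ref{rank}, which is about matrices only. We construct a column $r$ of noncommutative polynomials of degree at most two, with integer coefficients, and a constant $C$ such that
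$$n\le C\,\rk r(T)$$
for every tuple $T$ of complex $n\times n$ matrices, whereas $\rk r(T)/n$ takes arbitrarily small values over every field $\F_p$. Rank inequalities depending on the characteristic are known in network coding \cite{DFZ}. In the examples known to us, however, an inequality true in characteristic zero is true for all large $p$. As a consequence of theorem \ref{rank}, Schofield's space of Sylvester rank functions \cite{Sc} on a free $\mathbb C$-algebra is strictly larger than the closure of the finite dimensional ones. Thus the analogue for ranks of the Connes embedding problem has a negative answer. We refer to \cite{AP,El} for approximation in the rank metric.

The polynomials $r$ present the Clifford algebra, in the sense of \cite{KL}, of a finite cover of $\mathbb P^1\times\mathbb P^1$ of positive signature. Its representations are Ulrich-type sheaves, and two of our ingredients come from that theory. First, Bogomolov's inequality obstructs Ulrich bundles on surfaces. We recall this observation from Beauville (see \cite{Be} for background), and we believe that C.~Anghel has recently used it to find surfaces without Ulrich bundles. A characteristic zero non-existence theorem for small Cohen--Macaulay modules is announced in \cite{O}. We do not claim the absence of exact representations as new. What we need and prove is a linear lower bound for the defect of an arbitrary tuple of matrices. Second, our construction in characteristic $p$ is a variant of the lim Ulrich sequences of Ma \cite{Ma} and Iyengar, Ma and Walker \cite{IMW}.

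Section 2 collects the notation and the known results that we use. Two independent answers to Riedtmann's question follow. The arithmetic approach of section 3 compares characteristic zero with characteristic $p$, and gives (2) and (3). The geometric approach of section 4 works over any field. It uses the determinant of a vector bundle on an elliptic curve, and gives an explicit example of dimension $(8,14)$ for the quiver with three parallel arrows.

\section{Notations and recollections}

\subsection{Degenerations}
Let $A$ be a finite dimensional $\F$-algebra, for instance the path algebra of $\cQ$, and let $\md A$ be the category of its finite dimensional modules. We write $[X,Y]=\dim\Hom(X,Y)$, for modules and for sheaves. The degeneration ordering $\preceq$ is defined by orbit closures in the variety of module structures.

\begin{definition}
Let $M,N\in\md A$ have the same dimension vector. We write
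\begin{itemize}
\item $N\lvir M$ if $N\oplus Z\preceq M\oplus Z$ for some module $Z$;
\item $N\las M$ if for every $\varepsilon>0$ there are $m\ge1$ and modules $Y,Y',Z$ with $\dim Y=\dim Y'\le\varepsilon m$ and $N^m\oplus Y'\oplus Z\preceq M^m\oplus Y\oplus Z$;
\item $N\lhom M$ if $[X,M]\le[X,N]$ for all $X\in\md A$.
\end{itemize}
\end{definition}

\begin{theorem}\label{known}
Let $M,N\in\md A$ have the same dimension vector.
\begin{itemize}
\item[(i)] $N\preceq M$ if and only if there is an exact sequence $0\to Z\to Z\oplus M\to N\to0$. Moreover $X_1\oplus X_3\preceq X_2$ for every exact sequence $0\to X_1\to X_2\to X_3\to0$.
\item[(ii)] $N\lhom M$ if and only if $[M,X]\le[N,X]$ for all $X$. If equality holds for all $X$, then $M\cong N$.
\item[(iii)] For a Dynkin or extended Dynkin quiver, $N\lhom M$ implies $N\preceq M$.
\end{itemize}
\end{theorem}
\begin{proof}
See \cite{Ri,Z2} for (i), \cite{AR,Bo1} for (ii), and \cite{Bo1,Bo2} for (iii).
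\end{proof}

\subsection{Rank and dimension functions}
A \emph{Sylvester rank function} on an algebra assigns a real number $\rk B\ge0$ to each matrix $B$ over it, so that $\rk0=0$, $\rk1=1$, $\rk BB'\le\min(\rk B,\rk B')$, and
$$\rk\begin{pmatrix}B&*\\0&B'\end{pmatrix}\ge\rk\begin{pmatrix}B&0\\0&B'\end{pmatrix}=\rk B+\rk B'.$$
A tuple $T$ of $n\times n$ matrices over $\F$ gives the rank function $B\mapsto\rk B(T)/n$ on the free algebra $\F\langle x_1,\dots,x_t\rangle$. We call a pointwise limit of such functions \emph{matricial}.

The corresponding notion for modules \cite[chap. 7]{Sc} is the following; we do not normalize it. A \emph{dimension function} is an isomorphism invariant map $\lambda:\md A\to\mathbb R_{\ge0}$, additive on direct sums, such that
$$\lambda(X_3)\le\lambda(X_2)\le\lambda(X_1)+\lambda(X_3)$$
for every exact sequence $X_1\to X_2\to X_3\to0$. For example, $[-,X]$ is a dimension function for every module $X$.

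\subsection{Strictly wild algebras}\label{wild}
The algebra $A$ is \emph{strictly wild} if for every finite dimensional algebra $\Lambda$ there is an exact, fully faithful, $\F$-linear functor $\Phi:\md\Lambda\to\md A$. The path algebra of $\cQ$ is strictly wild unless $\cQ$ is Dynkin or extended Dynkin \cite[chap. XVIII]{SS}.

Being exact, $\Phi$ is of the form $\Hom_\Lambda(P,-)$ for a finite dimensional bimodule $P$. It therefore has a right exact left adjoint $\Phi^*=P\otimes_A-$, and $\Phi^*\Phi\cong\mathrm{id}$ by full faithfulness. Since $[X,\Phi M]=[\Phi^*X,M]$, we have
\begin{equation}\label{transfer}
N\lhom M\ \Longrightarrow\ \Phi N\lhom\Phi M.
\end{equation}

We denote by $\cK_m$ the quiver with two vertices and $m$ arrows $1\to2$.

\subsection{Surfaces of positive signature}
Let $S=\mathbb P^1\times\mathbb P^1$. We write $\cO=\cO_S$ and $\cO(a)=\cO(a,a)$. The degree of a sheaf on $S$ is the intersection number of its first Chern class with $\cO(1)$. The signature of a smooth connected projective surface $\Sigma$ is $\tau(\Sigma)=K_\Sigma^2-8\chi(\cO_\Sigma)$.

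\begin{proposition}\label{surface}
There are a smooth projective surface $\Sigma$ over $\mathbb Q$ and a finite morphism $\pi:\Sigma\to S_{\mathbb Q}$ such that every connected component of $\Sigma_{\overline{\mathbb Q}}$ has positive signature.
\end{proposition}
\begin{proof}
Kodaira and Atiyah constructed smooth complex surfaces of positive signature as finite cyclic covers of products of two curves \cite{Ko,At2}, \cite[V.14]{BHPV}. Such a surface is finite over $S$. The numbers $K^2$ and $\chi(\cO)$ are constant in smooth projective families. Hence, by spreading out and specializing, we may assume that the surface and the morphism are defined over a number field. Regard this surface as a scheme over $\mathbb Q$. Its geometric components are Galois conjugate, so they have the same signature.
\end{proof}

Now let $\Sigma_0$ be a smooth connected projective surface over an algebraically closed field of characteristic zero, and let $\pi:\Sigma_0\to S$ be finite of degree $d_0$. Put $H=\pi^*\cO(1)$. For a non-zero torsion-free sheaf $E$ on $\Sigma_0$, let $n(E)$ be the rank of $\pi_*E$ and let $\mu(E)=\deg(\pi_*E)/n(E)$.

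\begin{lemma}\label{bogomolov}
The number $\mu(E)$ is an increasing affine function of the slope of $E$ with respect to $H$. If $E$ is slope semistable, then
$$\chi(E)\le n(E)\left(\Big(1+\frac{\mu(E)}2\Big)^2-\frac{\tau(\Sigma_0)}{8d_0}\right).$$
\end{lemma}
\begin{proof}
Let $e$ be the rank of $E$, so that $n(E)=ed_0$, and put $\xi=c_1(E)/e-K_{\Sigma_0}/2$. Comparing the linear terms of the Hilbert polynomials of $E$ and $\pi_*E$, we get $\xi\cdot H=d_0(\mu(E)+2)$. This proves the first assertion.

For semistable $E$, Bogomolov's inequality \cite[Thm. 3.4.1]{HL} states that $\mathrm{ch}_2(E)\le c_1(E)^2/2e$. By Riemann--Roch, this gives
$$\chi(E)\le e\,\big(\xi^2/2-\tau(\Sigma_0)/8\big).$$
Since $H^2=2d_0$, the Hodge index theorem gives $\xi^2\le(\xi\cdot H)^2/H^2=2d_0(1+\mu(E)/2)^2$.
\end{proof}

\section{Arithmetic approach}

\subsection{A rank inequality}
Fix $\pi:\Sigma\to S_{\mathbb Q}$ as in proposition \ref{surface}. The sheaf of algebras $\cB=\pi_*\cO_\Sigma$ is locally free, say of rank $d$. Choose an integer $D\ge1$ with the following properties, where $R=\mathbb Z[1/D]$. The sheaf $\cB$ extends to a locally free sheaf of commutative algebras on $S_R$. The $R$-modules $\Hom(\cB,\cO)$ and $\Hom(\cB\otimes\cB,\cO)$ are free, and their formation commutes with base change. Let $\gamma_1,\dots,\gamma_t$ be a basis of the first one.

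Let $k$ be a field over $R$ and $V$ a $k$-vector space of dimension $n$. Every $\cO$-linear map $\cB\to\End(V)\otimes\cO$ on $S_k$ is of the form
$$\varphi=\sum_iT_i\otimes\gamma_i,\qquad T=(T_1,\dots,T_t)\in\End(V)^t.$$
Consider the map $f\otimes f'\mapsto\varphi(f)\varphi(f')-\varphi(ff')$. Its coordinates in a fixed basis of $\Hom(\cB\otimes\cB,\cO)$, together with the element $\varphi(1)-1$ of $\End(V)$, are the values at $T$ of polynomials $r_1,\dots,r_s\in R\langle x_1,\dots,x_t\rangle$ of degree at most two. Multiplying by a power of $D$, we arrange that their coefficients are integers divisible by $D$.

Let $r$ be the column with entries $r_i$, so that $r(T)$ is a linear map $V\to V^s$. Its kernel is the set of $v\in V$ such that
\begin{equation}\label{kernel}
\varphi(f)\varphi(f')v=\varphi(ff')v\quad\text{and}\quad\varphi(1)v=v
\end{equation}
for all local sections $f,f'$ of $\cB$.

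\begin{theorem}\label{rank}
\begin{itemize}
\item[(i)] There is an integer $C\ge1$ such that $n\le C\rk r(T)$ for every $n$ and every tuple $T$ of $n\times n$ matrices over a field of characteristic zero.
\item[(ii)] For every prime $p$ and every $\varepsilon>0$, there are $n\ge1$ and a tuple $T$ of $n\times n$ matrices over $\F_p$ with $\rk r(T)\le\varepsilon n$.
\item[(iii)] If $\F$ has characteristic zero, then $\F\langle x_1,\dots,x_t\rangle$ has a Sylvester rank function which is not matricial.
\end{itemize}
\end{theorem}

We prove the three parts in the next three subsections.

\subsection{Characteristic zero}
We first fix three constants. Let $\Sigma_j$ be the geometric components of $\Sigma$ and $d_j$ their degrees over $S$. Choose
\begin{itemize}
\item $0<\delta\le1$ with $\delta\le\tau(\Sigma_j)/8d_j$ for all $j$;
\item $c>0$ with $\mu(\cO_{\Sigma_j})\ge-c$ for all $j$;
\item $b\ge0$ such that $\mathcal W=(\cB\otimes\cB)^\vee\oplus\cO$ embeds in a direct sum of copies of $\cO(b)$.
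\end{itemize}
These choices remain valid over every algebraically closed field $k$ of characteristic zero, and it suffices to prove (i) over such a field. The idea is to extract from an arbitrary tuple $T$ a true sheaf on $\Sigma$, and to estimate its Euler characteristic in two ways.

The conditions \eqref{kernel} make sense for local sections $v$ of $V\otimes\cO$. They define the kernel $E$ of a morphism $V\otimes\cO\to V\otimes\mathcal W$. Let $\mathcal I$ be the image of this morphism, and let $\rho$ be the rank of $\mathcal I$. Since $E$ contains $\ker r(T)\otimes\cO$, we have $\rho\le\rk r(T)$. The sheaf $\mathcal I$ lies in a sum of copies of $\cO(b)$, and a suitable coordinate projection embeds it in $\cO(b)^\rho$. Hence
\begin{equation}\label{image}
h^0(\mathcal I)\le(b+1)^2\rho,\qquad\deg E=-\deg\mathcal I\ge-2b\rho.
\end{equation}

The subsheaf $E$ is stable under $\varphi$. Indeed, for a local section $v$ of $E$ and local sections $f,f',f''$ of $\cB$,
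$$\varphi(f)\varphi(f')\varphi(f'')v=\varphi(f)\varphi(f'f'')v=\varphi(ff'f'')v=\varphi(ff')\varphi(f'')v,$$
and $\varphi(1)\varphi(f'')v=\varphi(f'')v$. So $E$ is a $\cB$-module, and we regard it as a torsion-free sheaf on $\Sigma$.

On each $\Sigma_j$, take the Harder--Narasimhan filtration of $E$. All its slopes $\mu$ are at most $0$, because $E\subset V\otimes\cO$. Let $E'\subset E$ be the part with slopes at least $-c$. The slopes of $E/E'$ are smaller than $-c$. So $E/E'$ has no non-zero section, and its degree is at most $0$. It follows that
$$h^0(E')=h^0(E),\qquad h^1(E')\le h^1(E),\qquad\deg E'\ge\deg E.$$
Since $H^1(S,\cO)=0$, the sequence $0\to E\to V\otimes\cO\to\mathcal I\to0$ gives $h^0(E)-h^1(E)=n-h^0(\mathcal I)$. By \eqref{image},
\begin{equation}\label{lower}
\chi(E')\ge h^0(E')-h^1(E')\ge n-(b+1)^2\rho.
\end{equation}

Let $E_i$ be the semistable factors of $E'$, with $n_i=n(E_i)$ and $\mu_i=\mu(E_i)\in[-c,0]$. Then $\sum n_i\le n$, and $\sum n_i|\mu_i|=-\deg E'\le2b\rho$. On the interval $[-c,0]$ we have $(1+\mu/2)^2\le1+c|\mu|/4$. Lemma \ref{bogomolov} therefore gives
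\begin{equation}\label{upper}
\chi(E')\le\sum_in_i\Big(1-\delta+\frac c4|\mu_i|\Big)\le(1-\delta)n+\frac{bc}2\rho.
\end{equation}
Comparing \eqref{lower} and \eqref{upper}, we obtain $\delta n\le\big((b+1)^2+bc/2\big)\rk r(T)$. This proves (i).\qed

\subsection{Positive characteristic}
If $p$ divides $D$, then $r$ vanishes modulo $p$ and (ii) is clear. Otherwise we work on $S$ over $\F_p$.

There are an integer $a\ge0$, a non-zero section $g$ of $\cO(2a)$, and morphisms
$$\cO(-a)^d\xrightarrow{\ \alpha\ }\cB\xrightarrow{\ \beta\ }\cO(a)^d\qquad\text{with }\beta\alpha=g\cdot\mathrm{id}.$$
To see this, choose $d$ generically independent sections of a twist of $\cB$, clear the denominators of the inverse map, and multiply by sections to equalize the twists. Both $\alpha$ and $\beta$ are injective.

Let $q>3a$ be a power of $p$, and let $\mathrm{Fr}:S\to S$ be the $q$-th power Frobenius. Put
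$$\cE=\mathrm{Fr}_*\big(\cB(q-1)\big).$$
We let a local section $f$ of $\cB$ act on $\cE$ as multiplication by $f^q$. This is additive and multiplicative in $f$, and it extends the action of $\cO$. So $\cE$ is a $\cB$-module.

\begin{lemma}\label{frobenius}
There is a decomposition of $\cO$-modules $\cE=(V\otimes\cO)\oplus\cE'$ with $\dim V=d(q-3a)^2$. Moreover $\dim\Hom_\cO(\cB,\cE')=O(q)$ as $q\to\infty$.
\end{lemma}
\begin{proof}
The sections of $\cO(m)$ are the polynomials in $x,y$ of degree at most $m$ in each variable. Sorting monomials by their exponents modulo $q$ gives
$$\mathrm{Fr}_*\cO(m)=\bigoplus_{0\le i,j<q}\cO\Big(\Big\lfloor\frac{m-i}q\Big\rfloor,\Big\lfloor\frac{m-j}q\Big\rfloor\Big).$$
For $m=q-1+a$, the summands with $a\le i,j\le q-1$ are trivial, and they are spanned by the monomials $x^iy^j$.

Let $V_0\subset H^0(\cO(q-1-a))$ be the span of the $x^iy^j$ with $a\le i,j\le q-1-2a$, and put $V=V_0^d$. Consider the morphisms
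$$V\otimes\cO\longrightarrow\mathrm{Fr}_*\cO(q-1-a)^d\xrightarrow{\ \alpha\ }\cE\xrightarrow{\ \beta\ }\mathrm{Fr}_*\cO(q-1+a)^d.$$
The composite sends $u\in V$ to $gu$, and all the exponents in $gu$ lie between $a$ and $q-1$. So the composite is an injective constant matrix with values in the trivial summands described above. It has a left inverse, and hence $V\otimes\cO$ is a direct summand of $\cE$.

Choose a surjection onto $\cB$ from a sum of copies of $\cO(-l)$, with $l\ge0$. It suffices to show that $h^0(\cE'(l))=O(q)$. The projection formula and the injectivity of $\beta$ give
$$h^0(\cE(l))=h^0\big(\cB(q-1+lq)\big)\le d\big((l+1)q+a\big)^2.$$
Hence $h^0(\cE'(l))\le d((l+1)q+a)^2-d(l+1)^2(q-3a)^2=O(q)$.
\end{proof}

Let $\varpi$ and $\varpi'$ be the projections of $\cE$ onto $V\otimes\cO$ and $\cE'$. Define $\varphi(f)v=\varpi(f\cdot v)$, and let $T$ be the corresponding tuple. Then $\varphi(1)=1$. Suppose that $v$ is in the kernel of the linear map
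$$V\to\Hom_\cO(\cB,\cE'),\qquad v\mapsto\big(f'\mapsto\varpi'(f'\cdot v)\big).$$
Then $\varphi(f')v=f'\cdot v$ for all $f'$, so $v$ satisfies \eqref{kernel}. By lemma \ref{frobenius}, $\rk r(T)=O(q)$, while $n=d(q-3a)^2$. Letting $q\to\infty$ proves (ii).\qed

\subsection{Passage to the limit}\label{limit}
Suppose that $\F$ has characteristic zero. For each prime $p$, choose a tuple $T^{(p)}$ of size $n_p$ over $\F_p$ with $\rk r(T^{(p)})\le n_p/p$. Fix a cardinal $\kappa>|\F|$, algebraically closed fields $k_p$ of characteristic $p$ and cardinality $\kappa$, and a non-principal ultrafilter $\omega$ on the set of primes. The ultraproduct of the $k_p$ is algebraically closed, of characteristic zero, and of cardinality at least $\kappa$. So we can embed $\F$ in it.

Any object given by finitely many elements of $\F$ is then represented by a sequence of objects over the $k_p$. Any polynomial equation or inequation satisfied by these elements holds for $\omega$-almost all $p$. In particular, a matrix $B$ over $\F\langle x_1,\dots,x_t\rangle$ is represented by matrices $B_p$, and
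$$\rk_\omega B=\lim_\omega\frac{\rk B_p(T^{(p)})}{n_p}$$
is a well-defined Sylvester rank function. It vanishes on $r$. By (i), every matricial rank function takes a value at least $1/C$ on $r$. This proves (iii).\qed

\subsection{The Hom ordering and the characteristic}
We now translate theorem \ref{rank} into the language of quivers.

\begin{theorem}\label{lefschetz}
There are representations $M,N$ of $\cK_{t+1}$ over $\mathbb Q$, with the same dimension vector, such that:
\begin{itemize}
\item[(i)] $N\lhom M$ over every algebraically closed field of characteristic zero;
\item[(ii)] for all large $p$, their reductions $M_p,N_p$ do not satisfy $N_p\lhom M_p$. More precisely, if $T$ is a tuple of $n\times n$ matrices in characteristic $p$ and $X$ is the representation $(1,T_1,\dots,T_t)$, then
$$[M_p,X]-[N_p,X]\ge n-C\rk r(T).$$
\end{itemize}
\end{theorem}
\begin{proof}
We first linearize $r$. Write $r=r_0+\sum_ja_jx_j$, where $r_0$ is a constant column and the $a_j$ are columns of polynomials of degree at most one. Let $\tilde a_j$ be the homogenization of $a_j$ by a new variable $x_0$. Let $L=\sum_{i=0}^tL_ix_i$ be the $(t+s)\times(t+1)$ matrix of the linear system
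$$x_0w_j-x_jv=0\quad(1\le j\le t),\qquad\sum_j\tilde a_jw_j+r_0x_0v=0$$
in the unknowns $w_1,\dots,w_t,v$. Over any field, $\ker L(1,T)\cong\ker r(T)$.

Let $X=(X_0,\dots,X_t:V_1\to V_2)$ be a representation. Let $P_1,P_2$ be the indecomposable projectives, so that $\Hom(P_i,X)=V_i$. Let $U$ and $U_0$ be the cokernels of the maps $P_2^{t+s}\to P_1^{t+1}$ and $P_2\to P_1$ defined by $L$ and by $x_0$. Then
$$[U,X]=\dim\ker L(X),\qquad[U_0,X]=\dim\ker X_0.$$
Put $M'=U^C$ and $N'=P_1^{C-1}\oplus U_0^{C(t+1)}$.

We claim that $[M',X]\le[N',X]$ for all $X$ in characteristic zero. Choose $h:V_2\to V_1$ such that $hX_0-1$ has rank $\dim\ker X_0$, and put $T_i=hX_i$ for $i\ge1$. The kernel of $L(X)$ is contained in that of $L(hX_0,T)$. The latter matrix differs from $L(1,T)$ by a matrix of rank at most $(t+1)[U_0,X]$. Hence
$$[U,X]\le\dim\ker r(T)+(t+1)[U_0,X].$$
By theorem \ref{rank} (i), $C\dim\ker r(T)\le(C-1)\dim V_1$. The claim follows.

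It remains to equalize the dimension vectors. Let $I_j$ be the indecomposable injective at the vertex $j$, and let $S_j$ be its socle. By the claim, $m_j=[N',I_j]-[M',I_j]$ is non-negative. Put
$$M=M'\oplus\bigoplus_jI_j^{m_j},\qquad N=N'\oplus\bigoplus_j(I_j/S_j)^{m_j}.$$
A morphism out of $I_j$ either kills $S_j$ or is a split injection. So, over any field, $[I_j,X]-[I_j/S_j,X]$ is the multiplicity of $I_j$ as a direct summand of $X$. For indecomposable $X$ in characteristic zero, the number $[N,X]-[M,X]$ is therefore zero if $X$ is injective, and equals $[N',X]-[M',X]\ge0$ otherwise. The first case shows that $M$ and $N$ have the same dimension vector. Theorem \ref{known} (ii) now gives (i).

For large $p$, all these constructions commute with reduction modulo $p$. For $X=(1,T)$ we get
$$[M_p,X]-[N_p,X]\ge[M'_p,X]-[N'_p,X]=C\big(n-\rk r(T)\big)-(C-1)n.$$
This is the stated inequality. By theorem \ref{rank} (ii), its right side is positive for some $T$.
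\end{proof}

\subsection{Asymptotic degenerations}
The following criterion is valid for every algebra $A$, in every characteristic.

\begin{proposition}\label{criterion}
Let $M,N\in\md A$ have the same dimension vector. Then $N\las M$ if and only if $\lambda(M)\le\lambda(N)$ for every dimension function $\lambda$. In particular,
$$N\preceq M\ \Longrightarrow\ N\lvir M\ \Longrightarrow\ N\las M\ \Longrightarrow\ N\lhom M.$$
\end{proposition}
\begin{proof}
Let $\lambda$ be a dimension function. By theorem \ref{known} (i), $N\preceq M$ implies $\lambda(M)\le\lambda(N)$. Also $\lambda(Y')\le\lambda(A)\dim Y'$, since $Y'$ is a quotient of $A^{\dim Y'}$. So $N\las M$ gives $\lambda(M)\le\lambda(N)+\varepsilon\lambda(A)$ for all $\varepsilon>0$. This proves the direct implication. Taking $\lambda=[-,X]$ gives the last assertion.

For the converse, let $G$ be the split Grothendieck group of $\md A$, and write $\langle X\rangle$ for the class of $X$. Let $G^+$ be the set of elements
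$$\big(\langle X_1\rangle+\langle X_3\rangle-\langle X_2\rangle\big)+\big(\langle W\rangle-\langle W'\rangle\big),$$
where $0\to X_1\to X_2\to X_3\to0$ is exact and $W\to W'$ is a surjection. This is a submonoid, and the additive maps $G\to\mathbb R$ which are non-negative on it are exactly the dimension functions. By theorem \ref{known} (ii), it defines a partial order on $G$. The class $\langle A\rangle$ is an order unit.

Fix $l\ge1$. By hypothesis, $l\langle N\rangle-l\langle M\rangle+\langle A\rangle$ is strictly positive under every dimension function with $\lambda(A)=1$. By the Hahn--Banach theorem for ordered groups \cite[Thm. 4.12]{Go}, some multiple of it lies in $G^+$. So there is $j\ge1$ such that, with $m=jl$,
$$m\langle N\rangle-m\langle M\rangle+j\langle A\rangle=\langle X_1\rangle+\langle X_3\rangle-\langle X_2\rangle+\langle W\rangle-\langle W'\rangle.$$
The kernel $K$ of $W\to W'$ has dimension $j\dim A$. Its injective hull $I$ therefore has dimension at most $m(\dim A)^2/l$.

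There is an exact sequence $0\to W\to W'\oplus I\to I/K\to0$. Let $0\to Z_1\to Z\to Z_3\to0$ be its direct sum with the sequence of the $X_i$. By the Krull--Schmidt theorem,
$$N^m\oplus(A^j\oplus I/K)\oplus Z\ \cong\ M^m\oplus I\oplus Z_1\oplus Z_3\ \preceq\ M^m\oplus I\oplus Z.$$
As $l$ is arbitrary, $N\las M$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\F$ has characteristic zero and that $A$ is strictly wild. Then there are $A$-modules which are related by $\lhom$ but not by $\las$.
\end{theorem}
\begin{proof}
Let $M,N$ be as in theorem \ref{lefschetz}, and keep the notation of \ref{limit}. Put $X^{(p)}=(1,T^{(p)})$. A representation $Y$ of $\cK_{t+1}$ over $\F$ is represented by a sequence $Y_p$, and we set
$$\lambda(Y)=\lim_\omega\frac{[Y_p,X^{(p)}]}{n_p}.$$
The sequence on the right is bounded. Isomorphisms and exact sequences over $\F$ remain such for $\omega$-almost all $p$. So $\lambda$ is a well-defined dimension function. By theorem \ref{lefschetz} (ii), $\lambda(M)-\lambda(N)\ge1$.

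Let $\Phi:\md\F\cK_{t+1}\to\md A$ be as in \ref{wild}. By theorem \ref{lefschetz} (i) and \eqref{transfer}, $\Phi N\lhom\Phi M$. Since $\Phi^*$ is right exact, $\lambda\circ\Phi^*$ is a dimension function on $\md A$. Since $\Phi^*\Phi\cong\mathrm{id}$, it is strictly larger on $\Phi M$ than on $\Phi N$. By proposition \ref{criterion}, the relation $\Phi N\las\Phi M$ does not hold.
\end{proof}

\section{Geometric approach}

In this section $\F$ has arbitrary characteristic, and we give a second, explicit answer to Riedtmann's question. The principle is that the Hom ordering of vector bundles on an elliptic curve can ignore their determinants, while an exact sequence cannot.

\subsection{Bundles on a plane cubic}
Let $\Gamma\subset\mathbb P^2$ be a smooth cubic, with homogeneous coordinates $z_0,z_1,z_2$. From now on $\cO$ denotes $\cO_\Gamma$. For a coherent sheaf $E$, let $FE$ be the representation of $\cK_3$ given by the three maps $z_i:H^0(E)\to H^0(E(1))$.

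The functor $F$ has a left adjoint $F^*$. It sends $X=(X_i:V_1\to V_2)$ to the cokernel of
$$V_1\otimes\cO(-1)^3\longrightarrow(V_1\otimes\cO)\oplus(V_2\otimes\cO(-1)),$$
where the map on the $i$-th summand is $(z_i,-X_i)$.

\begin{lemma}\label{counit}
If $L$ is a line bundle of degree at least $3$, then $F^*FL\cong L$.
\end{lemma}
\begin{proof}
Let $K$ be the kernel of the surjection $H^0(L)\otimes\cO\to L$. For $x\in\Gamma$, the line bundle $J=\cO(1)(-x)$ has degree $2$ and defines a pencil without base points. So there is an exact sequence
$$0\to L\otimes J^{-1}\to H^0(J)\otimes L\to L\otimes J\to0.$$
Since $H^1(L\otimes J^{-1})=0$, the multiplication $H^0(L)\otimes H^0(J)\to H^0(L\otimes J)$ is onto. As $H^1(J)=0$, this means that $H^1(K(1)(-x))=0$.

This holds for all $x$, so $K(1)$ is globally generated and $H^1(K(1))=0$. The vanishing shows that $H^0(L)^3\to H^0(L(1))$ is onto, with kernel $H^0(K(1))$. Hence $F^*FL$ is the cokernel of $H^0(K(1))\otimes\cO(-1)\to H^0(L)\otimes\cO$. By global generation, this cokernel is $L$.
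\end{proof}

Choose non-isomorphic line bundles $L_1,L_2$ of degree $4$, and line bundles $L_3,L_4$ of degrees $3$ and $5$. Put
$$\mathcal M=L_1\oplus L_2,\qquad\mathcal N=L_3\oplus L_4,\qquad\eta=\det\mathcal N\otimes(\det\mathcal M)^{-1}.$$
By varying $L_4$, we can give $\eta$ any value in $\mathrm{Pic}^0(\Gamma)$.

\begin{lemma}\label{bundles}
We have $[E,\mathcal M]\le[E,\mathcal N]$ for every coherent sheaf $E$.
\end{lemma}
\begin{proof}
We may assume that $E$ is an indecomposable vector bundle. It is then semistable. If its slope is greater than $4$, then $[E,\mathcal M]=0$. If its slope is less than $4$, then $\operatorname{Ext}^1(E,\mathcal M)=0$. As $\mathcal M$ and $\mathcal N$ have the same rank and degree, we get
$$[E,\mathcal M]=\chi(E,\mathcal M)=\chi(E,\mathcal N)\le[E,\mathcal N].$$
Suppose that the slope is $4$. By Atiyah's classification \cite{At1}, $E$ has a non-zero morphism to exactly one line bundle of degree $4$, and this morphism is unique up to a scalar. Since $L_1\not\cong L_2$, we get $[E,\mathcal M]\le1\le\chi(E,L_4)\le[E,\mathcal N]$.
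\end{proof}

\subsection{Virtual degenerations}
The representations $F\mathcal M$ and $F\mathcal N$ both have dimension vector $(8,14)$.

\begin{theorem}\label{elliptic}
Let $\Phi:\md\F\cK_3\to\md A$ be exact and fully faithful, for instance the identity. Put $M=\Phi F\mathcal M$ and $N=\Phi F\mathcal N$. Then $N\lhom M$. If $N^m\lvir M^m$, then $\eta^{\otimes m}$ is trivial.
\end{theorem}
\begin{proof}
The functor $\Psi=F^*\Phi^*$ is left adjoint to $\Phi F$. So lemma \ref{bundles} gives
$$[X,M]=[\Psi X,\mathcal M]\le[\Psi X,\mathcal N]=[X,N]$$
for all $X$.

Suppose that $N^m\oplus Z\preceq M^m\oplus Z$. By theorem \ref{known} (i), there is an exact sequence $0\to Y\to Y\oplus M^m\oplus Z\to N^m\oplus Z\to0$. We apply the right exact functor $\Psi$ and use lemma \ref{counit}. This gives an exact sequence
$$\Psi Y\xrightarrow{\ u\ }\Psi Y\oplus\mathcal M^m\oplus\Psi Z\longrightarrow\mathcal N^m\oplus\Psi Z\longrightarrow0.$$

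We claim that $u$ is injective. Fix a closed point, with maximal ideal $\mathfrak m$, and reduce the stalks modulo $\mathfrak m^i$. The sequence stays right exact. As $\mathcal M$ and $\mathcal N$ are locally isomorphic, the length of the middle term is the sum of the lengths of the outer terms. So $u$ is injective modulo $\mathfrak m^i$ for every $i$, and the claim follows from Krull's intersection theorem.

Determinants are multiplicative in short exact sequences of coherent sheaves on a smooth curve. Hence $\det\mathcal M^m\cong\det\mathcal N^m$.
\end{proof}

Taking $\eta$ non-trivial, we see that $\lhom$ and $\lvir$ differ for every strictly wild algebra. Together with theorem \ref{known} (iii), proposition \ref{criterion} and theorem \ref{main}, this gives the converse of Bongartz's theorem.

\begin{cor}\label{final}
For a connected quiver $\cQ$ without oriented cycles, the following are equivalent:
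\begin{itemize}
\item[(i)] $\cQ$ is of Dynkin or extended Dynkin type;
\item[(ii)] $N\lhom M$ implies $N\preceq M$;
\item[(iii)] $N\lhom M$ implies $N\lvir M$.
\end{itemize}
If $\F$ has characteristic zero, they are also equivalent to:
\begin{itemize}
\item[(iv)] $N\lhom M$ implies $N\las M$.
\end{itemize}
\end{cor}

\begin{remark}
We do not know whether (iv) fails for wild quivers in positive characteristic. By theorem \ref{rank} (ii), the inequality on which section 3 rests is not available there. We also leave open whether (iii) holds for all tame algebras.
\end{remark}

\end{document}
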